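\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lb}{\overline{L}}

\begin{document}

\title{Variable-order subordination of arbitrary Feller semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ generate a Feller process, and let $f(x,\cdot)$ be a complete Bernstein function for each point $x$ of the state space. We prove that the closure of $-f(x,-A)$ generates a Feller semigroup if $f$ varies slowly along the paths of the process. The generator $A$ is arbitrary: we use no symbol, transition density or symmetry. We also characterize the domain of the new generator and prove Schauder estimates of state-dependent order. For the fractional powers $(-A)^{\alpha(x)}$, our assumption is log-H\"older continuity of $\alpha$ along the paths with a small constant. A counterexample shows that smallness cannot be dropped. The results yield stable-like processes of variable order on manifolds, fractals, domains and infinite-dimensional spaces.
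\end{abstract}
\maketitle

\section{Introduction}

Let $(Y_s)_{s\ge0}$ be a Feller process on a locally compact space $E$, with semigroup $(P_s)_{s\ge0}$ and generator $(A,\D(A))$. If we run it with the clock of an independent subordinator with Laplace exponent $f$, we get another Feller process. By a theorem of Phillips \cite{phillips}, its generator is $-f(-A)$ and $\D(A)$ is a core. This paper deals with the situation in which the Laplace exponent depends on the current position,
\begin{equation}\label{eq-f}
 f(x,z)=b(x)z+\int_{(0,\infty)}(1-e^{-sz})\,\nu(x,ds).
\end{equation}
The candidate for the generator is then
\begin{equation}\label{eq-L}
 Lu(x):=-[f(x,-A)u](x)=b(x)Au(x)+\int_{(0,\infty)}\big(P_su(x)-u(x)\big)\,\nu(x,ds),\quad u\in\D(A).
\end{equation}
This operator satisfies the positive maximum principle. In general it does not commute with $A$, and the classical functional calculus gives no information about its resolvent. Three questions arise.
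\begin{itemize}
 \item Does $L$ determine a unique Feller process, whatever the generator $A$ is?
 \item How much regularity of $x\mapsto f(x,\cdot)$ is needed for this?
 \item What is the domain of the resulting generator, and how regular are the solutions of $\lambda u-Lu=g$?
\end{itemize}
We answer these questions for complete Bernstein functions $f(x,\cdot)$.

The model case is $f(x,z)=z^{\alpha(x)}$, where $\alpha:E\to(0,1]$ is continuous and bounded away from zero. Then $L=-(-A)^{\alpha(x)}$. We show that the closure of $L$ is a Feller generator whenever
\begin{equation}\label{eq-model}
 \limsup_{r\to0}\,\sup_{x\in E}\Ee^x\Big(\sup_{s\le r}r^{-|\alpha(Y_s)-\alpha(x)|}-1\Big)
\end{equation}
is smaller than an absolute constant, and that functions in its domain satisfy
\[
 |P_su(x)-u(x)|\le Ks^{\alpha(x)}\big(\|u\|+\|Lu\|\big).
\]
If \eqref{eq-model} is merely finite, uniqueness for the martingale problem can fail.

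Earlier work on variable-order subordination concerns pseudo-differential operators on $\R^d$. For $A=\Delta$, the model case is the stable-like operator of Bass \cite{bass}, who proved uniqueness in dimension one under a Dini condition on the index. See Negoro \cite{negoro}, Jin \cite{jin}, Chen, Chen \& Wang \cite{ccw} and Knopova, Kulik \& Schilling \cite{kks} for higher dimensions and other stable-like kernels. Jacob \& Leopold \cite{jl} proposed to study such operators as a variable-order version of subordination. This programme was continued by Hoh \cite{hoh} for symbols $q(x,\xi)^{\alpha(x)}$ and by Evans \& Jacob \cite{ej,ej2} for symbols $f(x,q(x,\xi))$. The theorems in \cite{hoh,ej} require smooth coefficients, a real elliptic symbol $q$ which grows at least like a power, and a bound on the oscillation of the order. Their operators agree with \eqref{eq-L} when $Y$ is a L\'evy process, but not for general $q$. For $A=\Delta$ and H\"older continuous $\alpha$, K\"uhn \cite{kuehn} proved Schauder estimates whose order depends on the point, with an arbitrarily small loss; Theorem~\ref{thm-reg} uses the same pointwise formulation. For general $A$, the known cases are time changes $f(x,z)=m(x)\varphi(z)$, cf.\ Dorroh \cite{dorroh}, their relatively bounded perturbations, and exponents which depend on time instead of position \cite{mp,ort}. We know of no earlier result for general $A$ in which the order depends on the state.

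Section~\ref{sec-def} fixes the notation. Section~\ref{sec-main} contains the generation theorem, the regularity estimates and the statement on sharpness, and Section~\ref{sec-app} gives examples. The positive results are proved in Section~\ref{sec-proofs}, and the counterexample is constructed in Section~\ref{sec-counter}. Two appendices collect facts on Bernstein functions and Laplace transforms.

\section{Definitions and notation}\label{sec-def}

We write $\|\cdot\|$ for the supremum norm. The letters $c,C$ denote absolute positive constants, whereas $K$ may depend on the data. Their values can change from line to line.

\emph{Feller processes:} $E$ is a locally compact separable metric space and $E_\partial=E\cup\{\partial\}$ is its one-point compactification; $\partial$ is isolated if $E$ is compact. Functions in $C_\infty(E)$, the continuous functions vanishing at infinity, are extended by $u(\partial)=0$. A Feller semigroup is a strongly continuous positive contraction semigroup on $C_\infty(E)$. Its process $Y$ is a c\`adl\`ag strong Markov process on $E_\partial$ which is absorbed in $\partial$ at the lifetime $\zeta$. We also let $P_su(x)=\Ee^xu(Y_s)$ act on functions on $E_\partial$, so that $P_s1=1$. Martingale problems are understood on $E_\partial$. The space $\D(A)$ carries the graph norm. The means
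\[
 M_ru:=\frac1r\int_0^rP_su\,ds\quad(r>0),\qquad M_0u:=u,
\]
are contractions on $C_\infty(E)$ and on $\D(A)$. For $r>0$ they map $C_\infty(E)$ into $\D(A)$, and $\|AM_ru\|\le2\|u\|/r$. The oscillation of $g\in C_\infty(E)$ along the paths is
\[
 \omega_g(r):=\sup_{x\in E}\Ee^x\sup_{s\le r}|g(Y_s)-g(x)|.
\]

\emph{Bernstein functions:} A Bernstein function $G(z)=a+bz+\int(1-e^{-sz})\,\nu(ds)$ is \emph{complete} if
\begin{equation}\label{eq-cbf}
 G(z)=a+bz+\int_{(0,\infty)}\frac{z}{z+t}\,\sigma(dt)
\end{equation}
for a positive measure $\sigma$. It is then holomorphic on $\mathbb C\setminus(-\infty,0]$. This class is closed under sums and compositions, and together with $G\ne0$ it contains $z/G(z)$, cf.\ \cite[Chapters 6, 7]{ssv}. We call a family $(f(x,\cdot))_{x\in E}$ of complete Bernstein functions \emph{admissible} if $x\mapsto f(x,z)$ is continuous for every $z>0$ and $\lim_{z\downarrow0}\sup_xf(x,z)=0$. An admissible family has the form \eqref{eq-f}, and \eqref{eq-L} defines a bounded operator $L:\D(A)\to C_\infty(E)$, see Lemma~\ref{lem-L}.

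\emph{Functional calculus:} If $m$ is the Laplace transform of a finite signed measure $\mu$ on $[0,\infty)$, we set $m(-A)u:=\int P_su\,\mu(ds)$. For instance, $M_r=c_r(-A)$ with $c_r(z):=(1-e^{-rz})/(rz)$ and $c_0:=1$. For $\Phi(z)=(1+z)m(z)$ and $u\in\D(A)$ we set $\Phi(-A)u:=m(-A)(u-Au)$. This is linear in $\Phi$, and
\[
 (\Phi\tilde m)(-A)u=\Phi(-A)\tilde m(-A)u=\tilde m(-A)\Phi(-A)u
\]
if $\tilde m$ is also the Laplace transform of a finite signed measure. Every Bernstein function $G$ is such a $\Phi$, because $(1-e^{-sz})/(1+z)$ is the transform of a measure of total variation $2(1-e^{-s})$. One obtains $G(-A)u=au-bAu+\int(u-P_su)\,\nu(ds)$.

\emph{Variation on a sector:} Put $\Sigma:=\{z\ne0;\,|\arg z|\le3\pi/4\}$ and $\Sigma_0:=\{z\ne0;\,|\arg z|\le2\pi/3\}$. For $m$ holomorphic on $\mathbb C\setminus(-\infty,0]$ and $\eta\in(0,\infty]$, let
\[
 Dm(\xi):=\max_{z\in\Sigma,\,|z|=\xi}|m'(z)|,\qquad V_\eta(m):=\int_0^\eta Dm(\xi)\,d\xi .
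\]
We write $D^0m$ and $V^0_\eta(m)$ if $\Sigma$ is replaced by $\Sigma_0$, and $m(0):=\lim_{\xi\downarrow0}m(\xi)$.

\section{Main results}\label{sec-main}

Let $A$ be a Feller generator and $f$ an admissible family. We compare the Bernstein functions at two points $x,y\in E$, up to the frequency $\eta$, by
\[
 d_\eta(x,y):=V_\eta\Big(\frac{1+f(x,\cdot)}{1+f(y,\cdot)}\Big),
\]
and we set $d_\eta(x,y):=0$ if $x$ or $y$ equals $\partial$. The frequency $1/r$ corresponds to the time scale $r$ of the process $Y$. This leads to the modulus
\[
 \eps(r):=\sup_{x\in E}\Ee^x\sup_{s\le r}d_{1/r}(x,Y_s),\qquad r>0.
\]

Before we state the first theorem, we describe the approach. A parametrix construction freezes $f$ and adds up the errors from all scales, which calls for a Dini condition. We work at one scale at a time instead. The maximum principle for the damped operator $f(x,\eta-A)$, $\eta=1/r$, shows that $LM_ru$ differs from $Lu$ by the oscillation of $Lu$ along the paths and by an error term. The error is a small multiple of $\sup_{r'}\|LM_{r'}u\|$, so it can be absorbed. Consequently, if $u$ solves a regularized resolvent equation with right-hand side $g$, then $M_ru$ solves the true equation up to an error $\|g\|/2$. This is enough to show that $\lambda-L$ has dense range.

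\begin{thm}\label{thm-gen}
There is an absolute constant $\eps_0>0$ with the following property. If $A$ is a Feller generator, $f$ is admissible and
\begin{equation}\label{eq-H}
 \limsup_{r\to0}\eps(r)<\eps_0,
\end{equation}
then the closure $(\Lb,\D(\Lb))$ of $(L,\D(A))$ generates a Feller semigroup $(T_t)_{t\ge0}$. Every core for $A$ is a core for $\Lb$, and the $(L,\D(A))$-martingale problem is well posed.
\end{thm}

\begin{rem}
No scaling condition and no lower bound is imposed on $f$. The drift $b(x)$ may vanish at some points and be positive at others. If $f$ does not depend on $x$, then $\eps\equiv0$.
\end{rem}

The second result describes the domain. Its estimates have, at each point, the order of $f$ at that point.

\begin{thm}\label{thm-reg}
Assume \eqref{eq-H}.
\begin{enumerate}
 \item A function $u\in C_\infty(E)$ belongs to $\D(\Lb)$ if, and only if, $LM_ru$ converges uniformly as $r\to0$. The limit is $\Lb u$, and $\sup_{r>0}\|LM_ru\|\le K(\|u\|+\|\Lb u\|)$.
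 \item For $u\in\D(\Lb)$, $x\in E$ and $s>0$,
 \[
  |P_su(x)-u(x)|\le K\,\frac{\|u\|+\|\Lb u\|}{1+f(x,1/s)}.
 \]
 \item Suppose that $\eps(r)=O(r^\gamma)$ as $r\to0$ for some $\gamma\in(0,1)$, and let $\lambda$ be sufficiently large. If $\lambda u-\Lb u=g$ and $[g]_\gamma:=\sup_{r>0}r^{-\gamma}\omega_g(r)<\infty$, then
 \[
  |P_{2s}u(x)-2P_su(x)+u(x)|\le K\,\frac{s^\gamma\,(\|g\|+[g]_\gamma)}{1+f(x,1/s)},\qquad x\in E,\ s>0.
 \]
\end{enumerate}
The constants $K$ do not depend on $u$, $g$, $x$ and $s$.
\end{thm}

The next corollary gives the probabilistic meaning of $(T_t)_{t\ge0}$. The new process is the limit of Markov chains which, in each step, run $Y$ with the subordinator belonging to the current position.

\begin{cor}\label{cor-chain}
Assume \eqref{eq-H}.
\begin{enumerate}
 \item Let $\mu^x_h$ be the probability measure with Laplace transform $e^{-hf(x,\cdot)}$, and set $S_hu(x):=\int P_su(x)\,\mu_h^x(ds)$. Then $(S_{t/n})^nu\to T_tu$ uniformly for all $u\in C_\infty(E)$ and $t\ge0$.
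 \item If $(P_s)_{s\ge0}$ has the strong Feller property and $\inf_xf(x,z)\to\infty$ as $z\to\infty$, then the resolvent of $(T_t)_{t\ge0}$ has the strong Feller property.
\end{enumerate}
\end{cor}

Our last result shows that the threshold in \eqref{eq-H} cannot be removed, even for fractional powers. We do not determine its optimal value.

\begin{thm}\label{thm-counter}
There are a conservative Feller process on a compact metric space $E$ and a continuous function $\alpha:E\to[\frac{13}{28},\frac{15}{28}]$ such that $f(x,z)=z^{\alpha(x)}$ satisfies $\limsup_{r\to0}\eps(r)<\infty$, but the $(L,\D(A))$-martingale problem has two different solutions with the same initial distribution. In particular, $\Lb$ is not a Feller generator.
\end{thm}

\section{Applications}\label{sec-app}

We first turn \eqref{eq-H} into a condition on the exponent of a variable power. The choice $\varphi(z)=z$ below gives the model case from the introduction. The choice $\varphi(z)=\log(1+z)$ gives operators of variable logarithmic order.

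\begin{prop}\label{prop-power}
Let $\varphi$ be an unbounded complete Bernstein function with $\varphi(0)=0$, and let $\alpha:E\to[\alpha_0,1]$ be continuous, where $\alpha_0>0$. Then $f(x,z)=\varphi(z)^{\alpha(x)}$ is admissible, and
\begin{equation}\label{eq-dpower}
 d_\eta(x,y)\le C\big(\varphi(\eta)^{|\alpha(x)-\alpha(y)|}-1\big)\qquad\text{if }\log\varphi(\eta)\ge\alpha_0^{-2}.
\end{equation}
Hence there is an absolute constant $\eps_1>0$ such that \eqref{eq-H} follows from
\begin{equation}\label{eq-Hpower}
 \limsup_{r\to0}\,\sup_{x\in E}\Ee^x\Big(\sup_{s\le r,\,s<\zeta}\varphi(1/r)^{|\alpha(Y_s)-\alpha(x)|}-1\Big)<\eps_1.
\end{equation}
\end{prop}

\begin{proof}
Admissibility is clear. Put $p=\alpha(x)$, $q=\alpha(y)$, $\delta=|p-q|$ and $\rho(w)=(1+w^p)/(1+w^q)$. Then
\[
 w\rho'(w)=\frac{(p-q)(w^{p+q}+w^p)+q(w^p-w^q)}{(1+w^q)^2}.
\]
For $w\in\Sigma$ with $|w|=t$ we have $|1+w^q|\ge c(1+t^q)$ and $|w^p-w^q|\le\delta(\pi+|\log t|)\max\{t^p,t^q\}$. Since $qt^{-q}\log t\le1$, it follows that $|\rho'(w)|\le Ck(t)$, where
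\[
 k(t):=\delta(1+|\log t|)\,t^{\alpha_0-1}\quad(t\le1),\qquad k(t):=\delta\,t^{\delta-1}\quad(t\ge1).
\]
If $t$ changes by a bounded factor, so does $k(t)$. Therefore Lemma~\ref{lem-cbf}(i) gives $D(\rho\circ\varphi)(\xi)\le Ck(\varphi(\xi))\varphi'(\xi)$, and
\[
 d_\eta(x,y)\le C\int_0^{\varphi(\eta)}k(t)\,dt\le C\big(\delta\alpha_0^{-2}+\varphi(\eta)^\delta-1\big).
\]
Finally, $\delta\alpha_0^{-2}\le\delta\log\varphi(\eta)\le\varphi(\eta)^\delta-1$.
\end{proof}

To check \eqref{eq-Hpower}, a crude bound on exit times is sufficient.

\begin{cor}\label{cor-metric}
Let $\varrho$ be the metric of $E$. Assume that, for some $w>0$,
\begin{equation}\label{eq-exit}
 \Pp^x\Big(\sup_{s\le r,\,s<\zeta}\varrho(Y_s,x)>R\Big)\le KrR^{-w},\qquad x\in E,\ r>0,\ R\in(0,1].
\end{equation}
Let $\alpha:E\to[\alpha_0,1]$, $\alpha_0>0$, satisfy
\begin{equation}\label{eq-log}
 \limsup_{R\to0}\ \log\frac1R\,\sup_{\varrho(x,y)\le R}|\alpha(x)-\alpha(y)|<\frac{\log(1+\eps_1)}{2w}.
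\end{equation}
Then the closure $\Lb$ of $-(-A)^{\alpha(x)}$ generates a Feller semigroup, and every $u\in\D(\Lb)$ satisfies $|P_su(x)-u(x)|\le Ks^{\alpha(x)}(\|u\|+\|\Lb u\|)$.
\end{cor}

\begin{proof}
Pick $\kappa$ strictly between the two sides of \eqref{eq-log}. Pick $R_0\le1$ such that $\varrho(x,y)\le R_0$ implies $|\alpha(x)-\alpha(y)|\le1/4$. We split according to whether the supremum in \eqref{eq-exit} is at most $r^{1/(2w)}$, lies in $(r^{1/(2w)},R_0]$, or exceeds $R_0$. For small $r$ and $\varphi(z)=z$, the expectation in \eqref{eq-Hpower} is then at most
\[
 (e^{2w\kappa}-1)+Kr^{1/2}\,r^{-1/4}+KrR_0^{-w}\,r^{\alpha_0-1}.
\]
This tends to $e^{2w\kappa}-1<\eps_1$. Now apply Theorems~\ref{thm-gen} and~\ref{thm-reg}.
\end{proof}

If $\alpha$ is H\"older continuous, the same splitting gives $\eps(r)=O(r^\gamma)$ for some $\gamma>0$, so that Theorem~\ref{thm-reg}(iii) applies, too.

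\begin{exa}\label{exa}
The bound \eqref{eq-exit} holds in the following cases.
\begin{enumerate}
 \item $Y$ is a Feller process on $\R^d$ with $C_c^\infty(\R^d)\subseteq\D(A)$ and $\|Au\|\le K\|u\|_{C_b^2}$ for $u\in C_c^\infty(\R^d)$. Dynkin's formula for a cut-off function gives \eqref{eq-exit} with $w=2$. This includes degenerate diffusions and all L\'evy processes. For a L\'evy process with exponent $\psi$, we obtain a Feller process with symbol $\psi(\xi)^{\alpha(x)}$ and core $C_c^\infty(\R^d)$. There is no condition on $\psi$ or on the oscillation of $\alpha$, in contrast to \cite{hoh,ej}. For $\psi(\xi)=|\xi|^2$, condition \eqref{eq-log} is weaker than the Dini condition in \cite{bass}.
 \item $Y$ is Brownian motion killed on leaving an open set which is regular for the Dirichlet problem; here $w=2$. Then $-L$ is the spectral fractional Laplacian of variable order.
 \item $Y$ is Brownian motion on a complete Riemannian manifold whose Ricci curvature is bounded below. The Laplacian comparison theorem gives $w=2$, cf.\ \cite[Chapters 3, 4]{hsu}.
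 \item $Y$ is Brownian motion on the Sierpi\'nski gasket or carpet, or any fractional diffusion in the sense of \cite[Section 3]{barlow}. Here $w$ is the walk dimension.
 \item $Y$ is the diffusion on the torus $\mathbb T^{\mathbb N}$ with generator $\sum_ja_j\partial_j^2$, $a_j\ge0$. Take $\varrho(x,y)^2=\sum_jv_j|e^{ix_j}-e^{iy_j}|^2$ with $v_j>0$ and $\sum_jv_j(1+a_j)<\infty$. Dynkin's formula for $\varrho(x,\cdot)^2$ gives $w=2$.
\end{enumerate}
\end{exa}

\begin{exa}
Let $f(x,z)=b(x)z+z^\alpha$ with a constant $\alpha\in(0,1)$ and a bounded continuous function $b\ge0$. The order of $L=b(x)A-(-A)^\alpha$ drops from $1$ to $\alpha$ on $\{b=0\}$. We have
\[
 \frac{1+f(x,z)}{1+f(y,z)}=1+(b(x)-b(y))\frac{z}{1+f(y,z)},
\]
so Lemma~\ref{lem-cbf}(i) gives $d_\eta(x,y)\le C|b(x)-b(y)|\eta^{1-\alpha}$. Thus \eqref{eq-H} holds if
\[
 \sup_{x\in E}\Ee^x\sup_{s\le r,\,s<\zeta}|b(Y_s)-b(x)|=o(r^{1-\alpha}).
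\]
\end{exa}

\section{Proofs of the generation and regularity results}\label{sec-proofs}

We need three lemmas. The first is a maximum principle. Expected running suprema of the kind used in it appear in the representation theory of El Karoui \& F\"ollmer \cite{ekf}. Fix $\eta>0$. If $h$ is the sum of a function in $\D(A)$ and a constant, set
\[
 Q_sh:=\frac{h-e^{-\eta s}P_sh}{1-e^{-\eta s}}\quad(0<s<\infty),\qquad Q_0h:=h-\frac1\eta Ah,\qquad Q_\infty h:=h.
\]
Then $Q_s1=1$, and $Q_sh\to Q_0h$ uniformly as $s\to0$.

\begin{lem}\label{lem-max}
Let $H:E_\partial\to[0,\infty)$ be lower semicontinuous. Let $\mathbf e$ be a standard exponential random variable which is independent of $Y$. If $\inf_{s\in[0,\infty]}Q_sh(y)\le H(y)$ for all $y\in E_\partial$, then
\[
 h(y)\le v(y):=\Ee^y\sup_{s\le\mathbf e/\eta}H(Y_s),\qquad y\in E_\partial.
\]
\end{lem}

\begin{proof}
Distinguishing the cases $\mathbf e/\eta\le s$ and $\mathbf e/\eta>s$, we get from the Markov property
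\[
 v\ge(1-e^{-\eta s})H+e^{-\eta s}P_sv.
\]
Suppose that $m:=\sup(h-v)>0$. Choose $s_0>0$ such that $\|Q_sh-Q_{s_0}h\|\le m/4$ for $s\le s_0$. Choose $y$ such that $h(y)-v(y)\ge m-(1-e^{-\eta s_0})m/4$. Since $P_sh\le P_sv+m$,
\[
 h(y)-e^{-\eta s}P_sh(y)\ge(1-e^{-\eta s})(H(y)+m)-(1-e^{-\eta s_0})m/4.
\]
Hence $Q_sh(y)\ge H(y)+3m/4$ for $s\in[s_0,\infty]$, and $Q_sh(y)\ge H(y)+m/2$ for all $s$. This contradicts the assumption.
\end{proof}

\begin{lem}\label{lem-paths}
\begin{enumerate}
 \item For $x\in E$ and $t,\xi>0$,
 \[
  \Ee^x\sup_{s\le t}d_\xi(x,Y_s)\le(1+\eps(1/\xi))^{\lceil t\xi\rceil}-1,\qquad
  \Ee^x\sup_{s\le t}\big(1\wedge d_\xi(x,Y_s)\big)\le2\lceil t\xi\rceil\,\eps(1/\xi).
 \]
 \item For $g\in C_\infty(E)$ we have $\omega_g(t)\le\lceil t/r\rceil\omega_g(r)$, and $\omega_g(r)\to0$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem-cbf}(iii), $d_\xi$ is lower semicontinuous, so the suprema are measurable. The same lemma gives
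\[
 1+d_\xi(x,Y_{a+s})\le(1+d_\xi(x,Y_a))(1+d_\xi(Y_a,Y_{a+s})).
\]
The first bound follows from the Markov property at the times $a=k/\xi$. The second follows from the first by $1\wedge d\le2\log(1+d)$ and Jensen's inequality.

(ii) The first claim again follows from the Markov property. Since $\Ee^x(g(Y_s)-g(x))^2=(P_sg^2-2gP_sg+g^2)(x)$, strong continuity shows that
\[
 q(r):=\sup_{x}\sup_{s\le r}\Ee^x|g(Y_s)-g(x)|\xrightarrow{r\to0}0.
\]
Let $\kappa>0$, and let $\sigma$ be the first time $s$ with $|g(Y_s)-g(x)|>\kappa$. By the strong Markov property,
\[
 \kappa\,\Pp^x(\sigma\le r)\le\Ee^x|g(Y_{\sigma\wedge r})-g(Y_r)|+\Ee^x|g(Y_r)-g(x)|\le2q(r).
\]
Thus $\omega_g(r)\le\kappa+4\|g\|q(r)/\kappa$.
\end{proof}

From now on we work with the family of operators
\[
 B:=\lambda-\beta A-\tau L,\qquad\lambda\ge1,\quad\beta,\tau\in[0,1].
\]
We have $Bu(y)=[F_y(-A)u](y)$ for the complete Bernstein functions $F_y(z):=\lambda+\beta z+\tau f(y,z)$. For $u\in\D(A)$, the quantity
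\[
 N(u):=\sup_{r\ge0}\|BM_ru\|
\]
is finite. If $m$ and $\kappa$ are as in Lemma~\ref{lem-mult}, then $m(-A)u=\int M_ru\,\kappa(dr)$ as an integral in $\D(A)$. Therefore
\begin{equation}\label{eq-rep}
 [(F_ym)(-A)u](y)=\int_{[0,\infty)}BM_ru(y)\,\kappa(dr),
\end{equation}
and in particular
\begin{equation}\label{eq-mult}
 \big|[(F_ym)(-A)u](y)\big|\le CV_\infty^0(m)N(u)\qquad\text{if }m(0)=0.
\end{equation}

The next lemma estimates the multiplier which will appear as the error term.

\begin{lem}\label{lem-err}
Let $x,y\in E$, $\eta>0$ and $\rho:=F_x/F_y$. Then $V_\eta(\rho)\le Cd_\eta(x,y)$. Moreover,
\[
 m_{x,y}(z):=\frac{\rho(\eta)\rho(z)}{\rho(z+\eta)}-1
\]
satisfies $m_{x,y}(0)=0$ and $V_\infty^0(m_{x,y})\le CW(x,y)$, where
\[
 W(x,y):=d_{3\eta}(x,y)+\int_\eta^\infty\big(1\wedge d_{3\xi}(x,y)\big)\frac{\eta}{\xi^2}\,d\xi.
\]
\end{lem}

\begin{proof}
We write $d_\xi$ for $d_\xi(x,y)$ and use Lemma~\ref{lem-cbf} throughout. We have $\rho(0)=1$ and
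\[
 \rho-1=\Big(\frac{1+f(x,\cdot)}{1+f(y,\cdot)}-1\Big)q,\qquad q(z):=1-\frac{\lambda-\tau}{F_y(z)}-\frac{\beta z}{F_y(z)}.
\]
Here $F_y(0)=\lambda$, and $\beta z/F_y(z)$ is a complete Bernstein function bounded by $1$. So $|q(0)|+V_\infty(q)\le C$, and hence $V_\eta(\rho)\le Cd_\eta$. In particular,
\begin{equation}\label{eq-rho}
 |\rho(z)-1|\le Cd_{|z|},\qquad z\in\Sigma.
\end{equation}

Put $\ell:=\rho'/\rho$. We claim that
\begin{equation}\label{eq-ell}
 |w||\ell(w)|+|w|^2|\ell'(w)|\le C(1\wedge d_{3|w|/2}),\qquad w\in\Sigma_0.
\end{equation}
The disc of radius $|w|/4$ around $w$ lies in $\Sigma$. On $\Sigma$ we have $|\ell(z)|\le C/|z|$, so Cauchy's estimate bounds the left-hand side of \eqref{eq-ell} by $C$. If $d_{3|w|/2}$ is below a suitable absolute constant, then \eqref{eq-rho} gives $|\log\rho|\le Cd_{3|w|/2}$ on the disc, and Cauchy's estimates yield \eqref{eq-ell}.

Now let $z\in\Sigma_0$ and $\xi=|z|$. If $\xi\le\eta$, then $z+\eta\in\Sigma_0$ and $\eta/2\le|z+\eta|\le2\eta$. Hence $|\rho(\eta)/\rho(z+\eta)|\le C$, and
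\[
 |m_{x,y}'(z)|\le C\,|\rho'(z)-\rho(z)\ell(z+\eta)|\le C\Big(D\rho(\xi)+(1+d_\eta)\frac{1\wedge d_{3\eta}}{\eta}\Big).
\]
The integral of the right-hand side over $\xi\in(0,\eta)$ is at most $Cd_{3\eta}$.

If $\xi\ge\eta$, the segment from $z$ to $z+\eta$ lies in $\Sigma_0\cap\{\xi/2\le|w|\le2\xi\}$. By \eqref{eq-ell}, $|\rho(z)/\rho(z+\eta)|\le C$, and
\[
 |m_{x,y}'(z)|\le C\rho(\eta)\,|\ell(z)-\ell(z+\eta)|\le C(1+d_\eta)(1\wedge d_{3\xi})\frac\eta{\xi^2}.
\]
The integral of the right-hand side over $\xi\in(\eta,\infty)$ is at most $CW(x,y)$.
\end{proof}

We can now prove the central estimate. Put
\[
 \bar\eps(r):=\sup_{s\le r}\eps(s),\qquad\hat\eps(r):=\bar\eps(r)+\int_0^1\Big(1\wedge\frac{\bar\eps(rs)}{s}\Big)ds.
\]

\begin{prop}\label{prop-key}
There is an absolute constant $C_*$ such that
\[
 \|BM_ru-g\|\le12\,\omega_g(r)+C_*\hat\eps(r)N(u)
\]
for all $u\in\D(A)$, $g:=Bu$, and all $r>0$ with $\bar\eps(r)\le1/4$.
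\end{prop}

\begin{proof}
Fix $x\in E$ and put $\eta:=1/r$. Define
\[
 \theta(z):=F_x(\eta)\frac{F_x(z)}{F_x(z+\eta)}=F_x(\eta)\Big(1-\frac{F_x(z+\eta)-F_x(z)}{F_x(z+\eta)}\Big).
\]
Both $F_x(z+\eta)-F_x(z)$ and $1/F_x(z+\eta)$ are bounded and completely monotone. So $\theta$ is the Laplace transform of a finite signed measure, and $h:=\theta(-A)u\in\D(A)$.

\textbf{Step 1:} We compare $h$ with the constant $g(x)$. For $y\in E$ we have the identity
\[
 \frac{F_y(z+\eta)}{F_y(\eta)}\,\theta(z)=F_y(z)+F_y(z)m_{x,y}(z).
\]
Apply both sides to $u$ and evaluate at $y$. By \eqref{eq-mult} and Lemma~\ref{lem-err},
\begin{equation}\label{eq-step1}
 \Big|\frac{[F_y(\eta-A)h](y)}{F_y(\eta)}-g(y)\Big|\le CW(x,y)N(u).
\end{equation}
If $b_y$ and $\nu_y$ denote the drift and the L\'evy measure of $F_y$, then
\[
 F_y(\eta-A)h=\lambda Q_\infty h+b_y\eta\,Q_0h+\int(1-e^{-\eta s})\,Q_sh\;\nu_y(ds).
\]
The weights add up to $F_y(\eta)$. Thus the quotient in \eqref{eq-step1} is an average of the numbers $Q_sh(y)$, $s\in[0,\infty]$. It follows that both $h-g(x)$ and $g(x)-h$ satisfy the assumption of Lemma~\ref{lem-max} with
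\[
 H(y):=|g(y)-g(x)|+CW(x,y)N(u).
\]
This includes the point $y=\partial$, where $Q_sh(\partial)=0$ and $H(\partial)=|g(x)|$. Consequently,
\begin{equation}\label{eq-h}
 |h(y)-g(x)|\le\Ee^y\sup_{s\le r\mathbf e}H(Y_s),\qquad y\in E_\partial.
\end{equation}

\textbf{Step 2:} We recover $BM_ru(x)$ from $h$. We have $F_xc_r=p_1p_2\theta$ with
\[
 p_1(z):=c_r(z)+1-e^{-rz},\qquad p_2(z):=\frac{\eta}{F_x(\eta)}\,\frac{F_x(z+\eta)}{z+\eta}.
\]
The function $p_1$ is the Laplace transform of a signed measure $\pi_1$ on $[0,r]$ with mass $1$ and total variation $3$. The function $p_2$ is the transform of the probability measure
\[
 \pi_2(ds)=\frac\eta{F_x(\eta)}\Big(b_x\delta_0(ds)+e^{-\eta s}\big(\lambda+\nu_x(s,\infty)\big)\,ds\Big),
\]
an exponentially damped version of the stationary delay from renewal theory, cf.\ \cite{bertoin}. As $\lambda+\nu_x(s,\infty)$ decreases in $s$, we have $\pi_2(t,\infty)\le e^{-\eta t}$. Now
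\[
 BM_ru(x)-g(x)=\int\Ee^x\big(h(Y_a)-g(x)\big)\,(\pi_1*\pi_2)(da).
\]
By \eqref{eq-h} and the Markov property, the modulus of the integrand is at most $\Ee^x\sup_{s\le a+r\mathbf e}H(Y_s)$, which increases with $a$. Therefore
\begin{equation}\label{eq-T}
 |BM_ru(x)-g(x)|\le3\,\Ee^x\sup_{s\le T}H(Y_s),\qquad T:=r(1+\mathbf e+\mathbf e'),
\end{equation}
where $\mathbf e,\mathbf e'$ are standard exponential random variables and $\mathbf e,\mathbf e',Y$ are independent.

\textbf{Step 3:} We estimate the right-hand side of \eqref{eq-T} by conditioning on $T$ and using Lemma~\ref{lem-paths}. Since $\Ee\lceil T/r\rceil\le4$, the first term of $H$ contributes at most $12\omega_g(r)$. Next, with $\bar\eps=\bar\eps(r)\le1/4$,
\[
 \Ee^x\sup_{t\le T}d_{3\eta}(x,Y_t)\le(1+\bar\eps)^4(1-3\bar\eps)^{-2}-1\le C\bar\eps.
\]
Finally, for $\xi=\eta/s$ with $s\in(0,1)$,
\[
 \Ee^x\sup_{t\le T}\big(1\wedge d_{3\xi}(x,Y_t)\big)\le1\wedge\frac{20\,\bar\eps(rs)}{s},
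\]
and this substitution turns $\eta\xi^{-2}d\xi$ into $ds$. Hence $\Ee^x\sup_{t\le T}W(x,Y_t)\le C\hat\eps(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Choose $\eps_0\in(0,1/4]$ such that $C_*\eps_0(2+\log(1/\eps_0))\le1/100$. By \eqref{eq-H} there is $r_0>0$ with $\bar\eps(r_0)\le\eps_0$. Then $C_*\hat\eps(r)\le1/100$ for $r\le r_0$. The operators $(\beta A+\tau L)M_r$ with $r\ge r_0$ and $\beta,\tau\in[0,1]$ are uniformly bounded on $C_\infty(E)$. Let $\lambda_0\ge1$ be a bound for their norms, and fix $\lambda\ge\lambda_0$.

\textbf{Step 1:} A priori estimate. Let $u\in\D(A)$ and $g=Bu$. The operator $\beta A+\tau L$ satisfies the positive maximum principle, so $\lambda\|u\|\le\|g\|$. Hence $\|BM_ru\|\le2\|g\|$ for $r\ge r_0$. For $r\le r_0$, Proposition~\ref{prop-key} and $\omega_g\le2\|g\|$ give $\|BM_ru\|\le25\|g\|+N(u)/100$. As $N(u)$ is finite,
\begin{equation}\label{eq-N}
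 N(u)\le26\|g\|.
\end{equation}
Inserting this into Proposition~\ref{prop-key}, we get
\begin{equation}\label{eq-approx}
 \|BM_ru-g\|\le12\,\omega_g(r)+26\,C_*\hat\eps(r)\|g\|,\qquad r\le r_0.
\end{equation}

\textbf{Step 2:} The regularized equation. Let $\beta>0$. The complete Bernstein function $m(z)=\beta z/F_y(z)$ is bounded by $1$ and vanishes at $0$, so $V_\infty^0(m)\le C$. By \eqref{eq-mult} and \eqref{eq-N},
\[
 \beta\|Au\|\le C\|Bu\|,\qquad u\in\D(A).
\]
Thus the bounded operators $B:\D(A)\to C_\infty(E)$ are bounded below, uniformly in $\tau\in[0,1]$. For $\tau=0$ the operator $B=\lambda-\beta A$ is onto. By the method of continuity \cite[Theorem 5.2]{gt}, $\lambda-\beta A-L$ is onto.

\textbf{Step 3:} Density of the range. Let $0\ne g\in C_\infty(E)$, and let $u_\beta\in\D(A)$ solve $(\lambda-\beta A-L)u_\beta=g$. For $r\le r_0$, \eqref{eq-approx} and $\|AM_ru_\beta\|\le2\|g\|/r$ give
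\[
 \|(\lambda-L)M_ru_\beta-g\|\le12\,\omega_g(r)+0.26\,\|g\|+\frac{2\beta}{r}\|g\|.
\]
Choose first $r$ and then $\beta$ small. We obtain $v\in\D(A)$ with $\|(\lambda-L)v-g\|\le\|g\|/2$. Repeating this with the remainder, we see that $(\lambda-L)\D(A)$ is dense in $C_\infty(E)$.

The operator $L$ is densely defined and satisfies the positive maximum principle. By the Hille--Yosida theorem \cite[Theorem 4.2.2]{ek}, its closure generates a Feller semigroup. The martingale problem is well posed by \cite[Theorem 4.4.1]{ek}. The assertion on cores holds because $L$ is bounded on $\D(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reg}]
Take $\beta=0$, $\tau=1$ and $\lambda\ge\lambda_0$. For $r>0$ the operator $BM_r$ is bounded on $C_\infty(E)$, and $\D(A)$ is a core for $\Lb$. Therefore \eqref{eq-N} and \eqref{eq-approx} extend to $u\in\D(\Lb)$, with $g=BM_0u:=\lambda u-\Lb u$.

(i) The bound follows from \eqref{eq-N}. For $u\in\D(A)$ we have $M_ru\to u$ in $\D(A)$, so $LM_ru\to Lu$. By the bound, this convergence extends to $\D(\Lb)$. The converse holds because $M_ru\to u$ and $\Lb$ is closed.

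(ii), (iii) Both estimates are trivial for $s>r_0$. Let $s\le r_0$ and $\eta=1/s$. For $k=1,2$ and $y\in E$ put
\[
 w_k:=\big(I-\eta(\eta-A)^{-1}\big)^ku,\qquad m_k(z):=\Big(\frac z{z+\eta}\Big)^k\,\frac{F_y(\eta)}{F_y(z)}.
\]
With $G(z):=z/F_y(z)$, Lemma~\ref{lem-cbf}(i) gives
\[
 Dm_1(\xi)\le C\Big(\frac{G'(\xi)}{G(\eta)}+\frac1\eta\Big)\quad(\xi\le\eta),\qquad
 Dm_1(\xi)\le C\Big(\frac\eta{\xi^2}+\frac{F_y(\eta)F_y'(\xi)}{F_y(\xi)^2}\Big)\quad(\xi\ge\eta).
\]
So $V_\infty(m_1)\le C$, and $|m_1|\le C$ on $\Sigma$. Consequently,
\[
 Dm_2(\xi)\le C\Big(\big(1\wedge\tfrac\xi\eta\big)Dm_1(\xi)+\frac\eta{(\xi+\eta)^2}\Big),\qquad
 \int_0^\infty\xi^{-\gamma}Dm_2(\xi)\,d\xi\le\frac{Cs^\gamma}{1-\gamma}\quad(0\le\gamma<1).
\]
Let $\kappa_k$ be the measure for $m_k$ from Lemma~\ref{lem-mult}. It has total mass $m_k(0)=0$. By \eqref{eq-rep},
\[
 F_y(\eta)w_k(y)=\int\big(BM_ru(y)-g(y)\big)\,\kappa_k(dr).
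\]
This holds first for $u\in\D(A)$ and then, by \eqref{eq-N}, for $u\in\D(\Lb)$. Hence $F_y(\eta)|w_1(y)|\le C\|g\|$. Under the assumptions of (iii) we have $\hat\eps(r)=O(r^\gamma)$. So \eqref{eq-N} and \eqref{eq-approx} give $\|BM_ru-g\|\le Kr^\gamma(\|g\|+[g]_\gamma)$ for all $r\ge0$, and hence $F_y(\eta)|w_2(y)|\le Ks^\gamma(\|g\|+[g]_\gamma)$.

It remains to pass from $w_k$ to $(I-P_s)^ku$. Since $1-e^{-sz}=(c_s(z)+1-e^{-sz})\,z/(z+\eta)$,
\[
 |(I-P_s)^ku(x)|\le3^k\sup_{t\le ks}\Ee^x|w_k(Y_t)|.
\]
By \eqref{eq-rho} and Lemma~\ref{lem-paths}(i),
\[
 \Ee^x\Big(\frac{F_x(\eta)}{F_{Y_t}(\eta)};\,t<\zeta\Big)\le1+C\,\Ee^xd_\eta(x,Y_t)\le C,\qquad t\le2s.
\]
As $F_x(\eta)\ge1+f(x,1/s)$, both estimates follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-chain}]
(i) By Lemma~\ref{lem-L}, $S_h$ is a contraction on $C_\infty(E)$. Let $u\in\D(A^2)$. For fixed $x$, Taylor's formula for the subordinate semigroup with the frozen exponent $G=f(x,\cdot)$ gives
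\[
 |S_hu(x)-u(x)-hLu(x)|\le\tfrac12h^2\|G(-A)^2u\|.
\]
By \eqref{eq-Gbound}, the right-hand side is $O(h^2)$ uniformly in $x$. Since $\D(A^2)$ is a core for $\Lb$, the claim follows from Chernoff's product formula \cite[Theorem 1.6.5]{ek}.

(ii) Let $U_\lambda=(\lambda-\Lb)^{-1}$. By Theorem~\ref{thm-reg}(ii), $\|(I-P_s)U_\lambda g\|\le K\|g\|/(1+\inf_xf(x,1/s))$ for $g\in C_\infty(E)$. The operator on the left is given by a signed kernel, so the bound extends to bounded Borel functions $g$. Thus $U_\lambda g$ is the uniform limit of the continuous functions $P_sU_\lambda g$.
\end{proof}

\section{Proof of Theorem~\ref{thm-counter}}\label{sec-counter}

The process $Y$ will be an isotropic Markov process on a Cantor set, of the type studied in \cite{bgpw}. Uniqueness fails because the behaviour of each coordinate is steered by faster and faster ones. Such an influence from infinity is a known source of non-uniqueness for spin systems, cf.\ Gray \& Griffeath \cite{gg}.

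\textbf{Step 1:} The process and the exponent. Let $E=\{-1,1\}^{\mathbb N}$. For $\sigma\in E$ write $\sigma_{\le k}=(\sigma_1,\dots,\sigma_k)$, $\sigma_{<k}=\sigma_{\le k-1}$ and $\sigma_0:=0$. Let $\pi$ be the probability measure on $E$ with conditional laws
\[
 \pi(\sigma_k\mid\sigma_{<k})\propto\exp(-15\sigma_{k-1}\sigma_k).
\]
Let $\Pi_ku$ be the conditional expectation of $u$ under $\pi$ given $\sigma_{\le k}$; in particular, $\Pi_0u=\int u\,d\pi$. Put $t_k:=8^{k+1}$ and $\Lambda_k:=e^{t_k}$ for $k\ge1$, and $\Lambda_0:=0$. The Markov operators
\[
 P_s:=\sum_{k\ge0}\big(e^{-s\Lambda_k}-e^{-s\Lambda_{k+1}}\big)\Pi_k\quad(s>0),\qquad P_0:=I,
\]
act on the range of $\Pi_k-\Pi_{k-1}$ as multiplication by $e^{-s\Lambda_k}$. Hence they form a conservative Feller semigroup. The algebra $\mathcal C$ of functions of finitely many coordinates is dense and invariant, so it is a core for $A$. Define
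\[
 \alpha(\sigma):=\frac12-2\sum_{k\ge1}\frac{\sigma_k\sigma_{k+1}}{t_k}.
\]
Then $|\alpha-1/2|\le1/28$. For $u\in\mathcal C$ we have the finite sums
\begin{equation}\label{eq-Lcyl}
 Lu=-\sum_{k\ge1}\Lambda_k^{\alpha}\,(\Pi_k-\Pi_{k-1})u=\sum_{k\ge1}\big(\Lambda_k^\alpha-\Lambda_{k-1}^\alpha\big)(\Pi_{k-1}u-u).
\end{equation}
With $\alpha$ replaced by $1$, this is the formula for $Au$.

\textbf{Step 2:} The modulus is bounded. For small $r$, let $j$ be the largest index with $t_j\le\frac12\log(1/r)$. The first $j$ coordinates of $Y$ form a Markov chain whose jump rate is at most $\Lambda_j$. So the probability that they change by time $r$ is at most $r\Lambda_j\le r^{1/2}$. On this event we use $r^{-|\alpha(Y_s)-\alpha(Y_0)|}\le r^{-1/14}$. Off this event,
\[
 |\alpha(Y_s)-\alpha(Y_0)|\log\frac1r\le\Big(4\sum_{k\ge j}\frac1{t_k}\Big)\,16\,t_j<74,\qquad s\le r.
\]
By \eqref{eq-dpower}, $\limsup_{r\to0}\eps(r)<\infty$.

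\textbf{Step 3:} There are probability measures $\mu^+\ne\mu^-$ with $\int Lu\,d\mu^\pm=0$ for all $u\in\mathcal C$.

By the definition of $\alpha$,
\begin{equation}\label{eq-split}
 t_k\alpha(\sigma)=\phi_k(\sigma_{<k})-16\sigma_{k-1}\sigma_k-2\sigma_k\sigma_{k+1}+R_k(\sigma),\qquad|R_k|\le\tfrac27,
\end{equation}
for some function $\phi_k$. Fix $n$. We define a probability measure $\mu_n$ by prescribing the law of $\sigma_k$ for every value of $\sigma_{<k}$. For $k>n$ let $\sigma_k=1$. For $k=n,n-1,\dots,1$ let
\[
 Z_k(\sigma_{\le k}):=\Ee_{\mu_n}\big(e^{-2\sigma_k\sigma_{k+1}+R_k}\mid\sigma_{\le k}\big),\qquad
 \mu_n(\sigma_k\mid\sigma_{<k})\propto\frac{e^{\sigma_{k-1}\sigma_k}}{Z_k(\sigma_{\le k})}.
\]
This is not circular, because $Z_k$ involves only the conditional laws with index larger than $k$. Let $k\le n$. By \eqref{eq-split}, under the weighted measure $\Lambda_k^\alpha\mu_n$ the conditional law of $\sigma_k$ given $\sigma_{<k}$ is the same as under $\pi$. Therefore
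\begin{equation}\label{eq-inv}
 \int\Lambda_k^\alpha\,(\Pi_k-\Pi_{k-1})u\,d\mu_n=0,\qquad k\le n,\ u\in\mathcal C.
\end{equation}

We can write $\mu_n(\sigma_k\mid\sigma_{<k})\propto\exp(\sigma_k(\sigma_{k-1}+h_k))$, where
\[
 h_k(\sigma_{<k}):=\frac12\log\frac{Z_k(\sigma_{<k},-1)}{Z_k(\sigma_{<k},1)}.
\]
We claim that $h_k\ge1$ for all $k\le n$. Clearly $h_n\ge2-2/7$. Suppose that $h_{k+1}\ge1$. We have
\[
 \Ee_{\mu_n}\big(e^{-2\sigma_k\sigma_{k+1}}\mid\sigma_{\le k}\big)=\frac{\cosh(h_{k+1}-\sigma_k)}{\cosh(h_{k+1}+\sigma_k)}.
\]
The function $h\mapsto\cosh(h+1)/\cosh(h-1)$ is increasing. So the right-hand side is at least $\cosh2$ if $\sigma_k=-1$, and at most $1/\cosh2$ if $\sigma_k=1$. Hence $h_k\ge\log\cosh2-2/7>1.32-0.29>1$, which proves the claim.

In particular, $\mu_n(\sigma_1=1)\ge e/(e+e^{-1})$. Let $\mu^+$ be a weak limit point of $(\mu_n)$. By \eqref{eq-Lcyl} and \eqref{eq-inv}, $\int Lu\,d\mu^+=0$ for $u\in\mathcal C$. Since $\pi$ and $\alpha$ are invariant under $\sigma\mapsto-\sigma$, the image $\mu^-$ of $\mu^+$ under this map has the same property. Moreover, $\mu^-(\sigma_1=1)<1/2<\mu^+(\sigma_1=1)$.

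\textbf{Step 4:} Non-uniqueness. As $\mathcal C$ is dense in $\D(A)$, the martingale problems for $(L,\mathcal C)$ and $(L,\D(A))$ coincide. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{ek}, there are stationary solutions with marginals $\mu^+$ and $\mu^-$.

We construct further solutions. By \eqref{eq-Lcyl} and $\Lambda_1^\alpha\ge1$, the operator $L':=L-(\Pi_0-I)$ satisfies the positive maximum principle on $\mathcal C$, and $L'1=0$. So its martingale problem has a solution for every initial law, cf.\ \cite[Theorem 4.5.4]{ek}. Let $X'$ be a solution with initial law $\pi$. Start a solution for $L'$ from $\mu^\pm$. At each jump time of an independent Poisson process of rate one, restart it with an independent copy of $X'$. The resulting process solves the martingale problem for $L$, cf.\ \cite[Section 4.10]{ek}. As $t\to\infty$, its law at time $t$ converges to $\int_0^\infty e^{-s}\,\Pp(X'_s\in\cdot)\,ds$, which does not depend on the sign. Since $\mu^+\ne\mu^-$, for at least one sign this solution differs from the stationary one. \qed

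\appendix

\section{Complete Bernstein functions}

\begin{lem}\label{lem-cbf}
\begin{enumerate}
 \item Let $G\ne0$ be a complete Bernstein function. Then $G$ has no zeros in $\mathbb C\setminus(-\infty,0]$, it maps $\Sigma$ into $\Sigma$, and
 \[
  cG(|z|)\le|G(z)|\le CG(|z|),\qquad|G'(z)|\le CG'(|z|)\le C\frac{G(|z|)}{|z|},\qquad z\in\Sigma.
 \]
 Moreover, $G(k\xi)\le kG(\xi)$ for $k\ge1$, $V_\eta(G)\le CG(\eta)$, and $V_\infty(1/G)\le C/G(0)$ if $G(0)>0$.
 \item If $V_\eta(m)<\infty$, then $|m(z)-m(0)|\le V_{|z|}(m)$ for $z\in\Sigma$, $|z|\le\eta$; the same holds for $V^0$ and $\Sigma_0$. The norm $\|m\|_\eta:=|m(0)|+V_\eta(m)$ is submultiplicative.
 \item If $f$ is admissible, then $d_\eta$ is finite and lower semicontinuous on $E_\partial\times E_\partial$, and $1+d_\eta(x,x'')\le(1+d_\eta(x,x'))(1+d_\eta(x',x''))$ for $x,x',x''\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $z=\xi e^{i\vartheta}$ with $0\le\vartheta<\pi$. Each of the numbers $1$, $z$ and $z/(z+t)$ has argument in $[0,\vartheta]$, and its modulus is at least its value at $\xi$. By \eqref{eq-cbf}, $\arg G(z)\in[0,\vartheta]$ and $|G(z)|\ge\cos(\vartheta/2)G(\xi)$. The upper bounds follow from $|z+t|\ge\cos(\vartheta/2)(\xi+t)$, from $G'(z)=b+\int t(z+t)^{-2}\sigma(dt)$, and from the concavity of $G$. Integrating $DG\le CG'$ and $D(1/G)\le CG'/G^2$ gives the bounds on the variation.

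(ii) Join $z$ to a point $\xi'\in(0,|z|)$ by a ray and an arc of radius $\xi'$. This gives $|m(z)-m(\xi')|\le V_{|z|}(m)+\pi\xi'Dm(\xi')$, and $\liminf_{\xi'\to0}\xi'Dm(\xi')=0$. Hence $|m(z)|\le\|m\|_{|z|}$, and so $D(m_1m_2)(\xi)\le\frac{d}{d\xi}(\|m_1\|_\xi\|m_2\|_\xi)$. Now integrate.

(iii) Finiteness and the inequality follow from (i) and (ii). By Vitali's theorem, $x\mapsto f(x,\cdot)$ is continuous for locally uniform convergence on $\mathbb C\setminus(-\infty,0]$. Fatou's lemma gives the lower semicontinuity.
\end{proof}

\begin{lem}\label{lem-L}
If $f$ is admissible, then $L:\D(A)\to C_\infty(E)$ is bounded, and the operators $S_h$ from Corollary~\ref{cor-chain} map $C_\infty(E)$ into itself.
\end{lem}

\begin{proof}
Let $s\mapsto\psi_s\in C_\infty(E)$ be bounded and continuous on $[0,\infty)$. Let $(\mu_x)_{x\in E}$ be a bounded, tight and weakly continuous family of measures on $[0,\infty)$. Then $x\mapsto\int\psi_s(x)\,\mu_x(ds)$ belongs to $C_\infty(E)$. Indeed, this is clear for finite sums $\psi_s=\sum_i\chi_i(s)u_i$ with $\chi_i\in C_c[0,\infty)$, and the general case follows by a partition of unity and tightness.

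For $S_h$ take $\psi_s=P_su$ and $\mu_x=\mu_h^x$. For $L$ take $\psi_0=Au$, $\psi_s=(P_su-u)/(1-e^{-s})$ and $\mu_x(ds)=b(x)\delta_0(ds)+(1-e^{-s})\nu(x,ds)$. The Laplace transforms of these measures are $e^{-hf(x,z)}$ and $f(x,z+1)-f(x,z)$, so both families are weakly continuous. Their masses on $[R,\infty)$ are at most $2hf(x,1/R)$ and $2f(x,1/R)$, so both are tight. In the second case $\|\psi_s\|\le4(\|u\|+\|Au\|)$, which gives
\begin{equation}\label{eq-Gbound}
 \|f(x,-A)u\|\le4f(x,1)\big(\|u\|+\|Au\|\big)\qquad\text{for each fixed }x.
\end{equation}
Finally, $\sup_xf(x,1)<\infty$ by admissibility and concavity.
\end{proof}

\section{A representation by means}

\begin{lem}\label{lem-mult}
Let $m$ be holomorphic on $\mathbb C\setminus(-\infty,0]$ and real on $(0,\infty)$, with $V^0_\infty(m)<\infty$. Then there is a finite signed measure $\kappa$ on $[0,\infty)$ of total mass $m(0)$ such that $m(z)=\int c_r(z)\,\kappa(dr)$ for $z>0$, and
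\[
 \int_{(0,\infty)}r^\gamma\,|\kappa|(dr)\le C\int_0^\infty\xi^{-\gamma}D^0m(\xi)\,d\xi,\qquad\gamma\in[0,1].
\]
In particular, the total variation of $\kappa$ is at most $|m(0)|+CV_\infty^0(m)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-cbf}(ii), $m$ is bounded on $\Sigma_0$. Let $\Gamma_s$ be the boundary of $\{z\in\Sigma_0;\,|z|\ge1/s\}$, running from the lower ray to the upper ray. By the usual inversion formula, cf.\ \cite[Theorem 2.6.1]{abhn}, the function
\[
 k(s):=\frac1{2\pi i}\int_{\Gamma_s}e^{sz}\,\frac{m(z)}z\,dz,\qquad s>0,
\]
is bounded and smooth, and its Laplace transform is $m(z)/z$. Since $\int_{\Gamma_s}z^{j-1}e^{sz}dz=0$ for $j\ge1$,
\[
 k^{(j)}(s)=\frac1{2\pi i}\int_{\Gamma_s}z^{j-1}e^{sz}\big(m(z)-m(1/s)\big)\,dz,\qquad j=1,2.
\]
For $z\in\Gamma_s$ we have $|m(z)-m(1/s)|\le\pi s^{-1}D^0m(1/s)+\int_{1/s}^{|z|}D^0m(\xi)\,d\xi$. On the two rays, $|e^{sz}|=e^{-s|z|/2}$. Hence
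\[
 s|k'(s)|+s^2|k''(s)|\le C\Big(\frac1sD^0m(1/s)+\int_{1/s}^\infty e^{-s\xi/4}D^0m(\xi)\,d\xi\Big).
\]
Multiplying by $s^{\gamma-1}$ and integrating, we get
\[
 \int_0^\infty s^\gamma\big(|k'(s)|+s|k''(s)|\big)\,ds\le C\int_0^\infty\xi^{-\gamma}D^0m(\xi)\,d\xi.
\]
The case $\gamma=0$ shows that $k(0+)$ exists and that $k'(s)=-\int_s^\infty k''(r)\,dr$. Therefore
\[
 m(z)=k(0+)+\int_0^\infty e^{-sz}k'(s)\,ds=k(0+)-\int_0^\infty c_r(z)\,rk''(r)\,dr.
\]
So we can take $\kappa(dr)=k(0+)\delta_0(dr)-rk''(r)\,dr$. Letting $z\to0$ identifies the total mass.
\end{proof}

\end{document}
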